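\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}

\title{Polytope Membership, the Hilbert Metric, and Dudley's Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate membership in a convex body in $\RE^d$ can be tested in time $O(\log 1/\eps)$ using space $O(1/\eps^{(d-1)/2})$. Abdelkader and Mount achieved these bounds together with finger searching in the Hilbert metric. Their proof combines Macbeath regions with the volume entropy theorem for Hilbert geometries. In this paper, we give a short elementary proof that uses neither. First, we describe the geometry around a point by $d$ greedily chosen bounding halfspaces. The sum of their scaled normals directs the point to an enclosing sphere, and the space bound follows by counting patches of that sphere. Second, we answer queries by walking through the parallelotopes that the same halfspaces define. For a body bounded by $n$ halfspaces, the structure is built in time $O(n+1/\eps^{d-1})$.

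\medskip
\noindent\textbf{Keywords:} Convex approximation, Hilbert metric, Polytope membership, Finger search.
\end{abstract}

\section{Introduction}

As B\'ar\'any has stressed~\cite{Bar07}, the place to study a convex body is near its boundary. Dudley~\cite{Dud74} and Bronshteyn and Ivanov~\cite{BrI76} found an economical way to do so. They relate the boundary to an enclosing sphere by following outward normals, and they sample the sphere at spacing $\sqrt{\eps}$. This yields $\eps$-approximating polytopes with $O(1/\eps^{(d-1)/2})$ facets or vertices, and the argument is very short (see~\cite{HaJ19}).

The same quantity governs the space needed for membership testing. Let $K$ be a convex body in $\RE^d$, with $d$ fixed. An \emph{$\eps$-approximate polytope membership} ($\eps$-APM) query is a point $q\in\RE^d$. The answer must be ``no'' when $q\notin K$, and it must be ``yes'' when $q$ lies in $K$ farther than $\eps\cdot\diam(K)$ from the boundary. Arya, da Fonseca, and Mount~\cite{AFM17a} obtained query time $O(\log 1/\eps)$ with space $O(1/\eps^{(d-1)/2})$ through a hierarchy of Macbeath regions~\cite{Mac52}. Abdelkader and Mount~\cite{AbM18} recast such hierarchies as Delone sets in the Hilbert metric of $K$~\cite{Hil95}.

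The closest work to ours is a later paper of Abdelkader and Mount~\cite{AbM24}, which replaces the hierarchy by a single cover of ellipsoids and follows a line segment through it. Since the segment may begin at the previous query point, their structure supports \emph{finger searching}: the cost of a query depends on its Hilbert distance from its predecessor.

In each of these works the hard part is to bound the size of the cover, and the proofs are far longer than Dudley's. The first two rely on economical cap coverings~\cite{AFM17c}. Related covering bounds use Mahler-type relations between a body and its polar~\cite{AFM23}. The third invokes the bound on the volume growth of Hilbert balls that comes from the work of Benoist and Hulin~\cite{BeH13} and Tholozan~\cite{Tho17}, which rests on affine spheres and Riemannian volume comparison. The alternative proof of the volume entropy bound by Vernicos and Walsh~\cite{VeW18} returns to the Macbeath-based construction of~\cite{AFM17c}.

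In this paper, we show that Dudley's sphere is enough, provided that each \emph{interior} point is given a suitable normal direction. We obtain this direction from $d$ bounding halfspaces, which we call the \emph{frame} of the point. The frame also defines a parallelotope around the point, and a constant-size grid in this parallelotope holds the pointers that the search follows. We keep the flat cover and the segment walk of~\cite{AbM24}. We need no volume estimates, no Macbeath regions, no ellipsoid for each cell, and no bound on the degree of an intersection graph. The only results we import are two standard preconditioning steps (Section~\ref{precond.sec}), both of which have counterparts in~\cite{AbM24}.

We prove the main theorem of~\cite{AbM24} in the following form.

\begin{theorem}\label{main.thm}
For every convex body $K\subset\RE^d$ and every $\eps>0$, $\eps$-APM queries can be answered in time $O(\log 1/\eps)$ by a data structure of size $O(1/\eps^{(d-1)/2})$. If two consecutive query points lie in $K$ at Hilbert distance $\Delta$, a finger search answers the second in time $O(1+\Delta)$. If $K$ is given as an intersection of $n$ halfspaces, the structure can be built in time $O(n+1/\eps^{d-1})$.
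\end{theorem}

The construction time stated in~\cite{AbM24} is $O(n+1/\eps^d)$, and the supporting lemma there gives $O(n+1/\eps^{O(d)})$. Also, finger searching is analyzed there for points of an eroded copy of $K$, whereas our analysis covers all of $K$. (Without finger searching, a better dependence on $\eps$ in the construction time is known, at the price of an $n\log(1/\eps)$ term~\cite{AFM17b}.)

Section~\ref{prelim.sec} sets up the metric and introduces frames. Section~\ref{net.sec} builds a net and bounds its size, Section~\ref{apm.sec} uses it to answer queries, and Section~\ref{conc.sec} closes with some remarks.

\section{Preliminaries}\label{prelim.sec}

We work in the real RAM model, and hidden constants depend only on $d$. We assume that $\eps\le 1/2$, and also that $d\ge2$, since an interval can be stored exactly. We write $|v|$ for Euclidean length, $|xy|$ for $|x-y|$, and $B(R)$ for the Euclidean ball of radius $R$ about the origin.

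\subsection{The Hilbert Metric.}

Let $x\ne y$ be points of $K$, and let $x'y'$ be the chord of $K$ through them, with $x',x,y,y'$ in this order. Their \emph{Hilbert distance} is
\[
  d_K(x,y)~=~\frac12\left(\ln\frac{|x'y|}{|x'x|}+\ln\frac{|xy'|}{|yy'|}\right).
\]
It is infinite if a denominator vanishes, and $d_K(x,x)=0$. Two properties can be read from the formula: distances add along a segment, and enlarging the body cannot increase them.

Consider a polytope $P=\{y:\ang{a,y}\le1\text{ for all }a\in A\}$, where $A$ is finite. Define the \emph{slacks} and the \emph{depth} of a point $y$ by
\[
  h_a(y)~=~1-\ang{a,y},\qquad \delta(y)~=~\min_{a\in A}h_a(y).
\]
For $0\le t<1$, we have $\delta(y)\ge t$ if and only if $y\in(1-t)P$. For $x,y\in\interior P$, put
\[
  \rho(x,y)~=~\max_{a\in A}\,\bigl|\ln h_a(x)-\ln h_a(y)\bigr|.
\]
This is Thompson's metric~\cite{Tho63}, and its triangle inequality is evident. If $\rho(x,y)\le\ln L$, then corresponding slacks of $x$ and $y$ agree within a factor of $L$, and hence so do their depths. The next fact goes back to Birkhoff's description of the Hilbert metric~\cite{Bir57}. A proof is included in Appendix~\ref{deferred.sec}.

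\begin{lemma}\label{metric.lem}
On $\interior P$ we have $d_P\le\rho\le2d_P$.
\end{lemma}

\subsection{Preconditioning.}\label{precond.sec}

Place the origin anywhere in $\interior K$. A point of $K\setminus(1-\eps)K$ has the form $\lambda b$, with $b\in\bd K$ and $1-\eps<\lambda\le1$, so it is within $\eps\cdot\diam(K)$ of the boundary. It therefore suffices to answer ``yes'' on $(1-\eps)K$ and ``no'' outside $K$. Invertible linear maps preserve both this requirement and $d_K$. We use two standard tools.

\begin{itemize}
\item[(T1)] An affine map brings $K$ to the \emph{canonical form} $B(1/(2d))\subseteq K\subseteq B(1/2)$. For an intersection of $n$ halfspaces, such a map can be found in time $O(n)$. (This is John's theorem, with the inscribed ellipsoid computed as in~\cite{ChM96}.)
\item[(T2)] Given $0<\sigma<1$ and an intersection $K$ of $n$ halfspaces in canonical form, one can compute in time $O(n+1/\sigma^{d-1})$ an intersection $Q$ of $O(1/\sigma^{(d-1)/2})$ halfspaces with $K\subseteq Q\subseteq K+B(\sigma)$. (This is Chan's kernel algorithm~\cite{Cha06} applied to the polar; see Section~2.3 of the full version of~\cite{AFM17b}.)
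\end{itemize}

The second tool serves only to speed up the construction. The space and query bounds do not use it. Assume from now on that $K$ is in canonical form, and set $\eta=\eps/6$. We work in a slightly larger polytope, so that every point of $K$ has depth at least $\eta$. The routine verification is in Appendix~\ref{deferred.sec}.

\begin{lemma}\label{precond.lem}
There is a polytope $P\subseteq B(1)$ as above, with $|a|\le2d$ for all $a\in A$, such that
\[
  (1-2\eta)P~\subseteq~K~\subseteq~(1-\eta)P.
\]
If $K$ is an intersection of $n$ halfspaces, such a $P$ with $|A|=O(1/\eps^{(d-1)/2})$ can be computed in time $O(n+1/\eps^{d-1})$.
\end{lemma}

We fix this $P$ and let $m=|A|$. All slacks, depths, and $\rho$-distances refer to $P$.

\subsection{Frames.}

We wish to control all $m$ slacks by means of only $d$ of them. The following lemma produces what Awerbuch and Kleinberg~\cite{AwK08} call an approximate barycentric spanner. The method is Gram--Schmidt with pivoting, familiar from bounding-box algorithms~\cite{BaH01}.

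\begin{lemma}\label{basis.lem}
From $m$ vectors spanning a Euclidean space of dimension $k\le d$, one can select in time $O(m)$ a basis $b_1,\dots,b_k$ such that each of the $m$ vectors equals $\sum_i c_ib_i$ with $\sum_i|c_i|\le2^k-1$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Otherwise let $b_1$ be a longest vector, project all the vectors onto $b_1^\perp$, and let $b_2,\dots,b_k$ be the vectors whose projections are selected recursively. Each given vector is then $v=c_1b_1+\sum_{i\ge2}c_ib_i$, where $S=\sum_{i\ge2}|c_i|\le2^{k-1}-1$. Since $b_1$ is longest, the triangle inequality gives $|c_1|\le1+S$. The total is at most $1+2S\le2^k-1$.
\end{proof}

For $x\in\interior P$, apply the lemma to the vectors $a/h_a(x)$, $a\in A$. They span $\RE^d$ because $P$ is bounded. Call the resulting basis $b_1,\dots,b_d$ the \emph{frame} of $x$, and define the norm
\[
  \|v\|_x~=~\max_{1\le i\le d}|\ang{b_i,v}|.
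\]
Let $\kappa=2^d$. Since $h_a(y)-h_a(z)=\ang{a,z-y}$, all $y,z\in\RE^d$ satisfy
\begin{equation}\label{frame.eq}
  \|y-z\|_x~\le~\max_{a\in A}\left|\frac{h_a(y)}{h_a(x)}-\frac{h_a(z)}{h_a(x)}\right|~\le~\kappa\,\|y-z\|_x.
\end{equation}
The first inequality holds because each $b_i$ is one of the vectors $a/h_a(x)$. The second follows from the bound on the coefficients.

\section{Nets in the Hilbert Metric}\label{net.sec}

In this section we construct a well-separated set of points, each with a parallelotope around it, and we show that the set is small. (For other coverings by parallelotopes, see~\cite{EHN11}.)

\subsection{Local Comparison.}

On a ball of bounded radius, a Hilbert geometry resembles a normed space (see, e.g.,~\cite{ArM26}). With frames, this is immediate.

\begin{lemma}[Local Comparison]\label{local.lem}
If $\rho(x,y)\le\ln L$ and $\rho(x,z)\le\ln L$, then
\[
  \frac1L\,\|y-z\|_x~\le~\rho(y,z)~\le~\kappa L\,\|y-z\|_x.
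\]
\end{lemma}

\begin{proof}
The ratios in~\eqref{frame.eq} lie in $[1/L,L]$, where the slope of the logarithm is between $1/L$ and $L$. Replacing each ratio by its logarithm turns the middle term into $\rho(y,z)$.
\end{proof}

\subsection{Realizing the Net.}\label{build.sec}

Fix the constants $s=1/(2\kappa)$ and $r=s/(16\kappa)$. The \emph{cell} of $x$ is the parallelotope
\[
  C(x)~=~\{y:\|y-x\|_x\le s\}.
\]
By~\eqref{frame.eq} with $z=x$, every ratio $h_a(y)/h_a(x)$ lies in $[1/2,3/2]$ when $y\in C(x)$. Hence Lemma~\ref{local.lem} applies throughout the cell with $L=2$, and
\begin{equation}\label{depth.eq}
  \tfrac12\,\delta(x)~\le~\delta(y)~\le~\tfrac32\,\delta(x)\qquad\text{for all }y\in C(x).
\end{equation}
The \emph{ports} of $x$ are the points $w\in C(x)$ whose coordinates $\ang{b_i,w-x}$ are all integer multiples of $r$. There are $O(1)$ of them, and each point of $C(x)$ is within $\|\cdot\|_x$-distance $r$ of one.

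We grow a set of \emph{sites}, beginning with the origin, which has depth $1$. As long as some site has an unprocessed port $w$, we process it as follows.
\begin{enumerate}
\item If $\delta(w)<\eta/2$, mark $w$ as \emph{closed}.
\item Otherwise, if some site $y$ has $\|w-y\|_y\le r$, link $w$ to one such $y$.
\item Otherwise, create a new site at $w$, compute its frame, and link the port to it.
\end{enumerate}

\begin{lemma}\label{separated.lem}
At every stage, the sites have depth at least $\eta/2$ and pairwise $\rho$-distances at least $r/2$.
\end{lemma}

\begin{proof}
Step~1 enforces the depth bound. If the site $w$ is created after the site $y$, then $\|w-y\|_y>r$. Either $\rho(w,y)>\ln2>r/2$, or Lemma~\ref{local.lem} at $y$ with $L=2$ gives $\rho(w,y)>r/2$.
\end{proof}

\subsection{Size Bounds.}

We now come to the central argument. As in Dudley's construction, we send points outward to a sphere, and we compare those that land close together. The direction used at $x$ is the sum of its frame vectors. This is the gradient of the logarithmic barrier of the $d$ selected halfspaces, and inequality~\eqref{normal.eq} below is an elementary analogue of a standard estimate for barriers~\cite{NeN94}. Adding a gradient to its base point is also the device behind Minty's parametrization of monotone maps~\cite{Min62}. No results from these works are needed.

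\begin{theorem}\label{size.thm}
Fix a constant $c>0$, and let $0<\tau\le1$. If the points of $X\subset P$ have depth at least $\tau$ and pairwise $\rho$-distances at least $c$, then $|X|=O(1/\tau^{(d-1)/2})$.
\end{theorem}

\begin{proof}
For $x\in X$ with frame $b_i=a_i/h_{a_i}(x)$, let $g_x=b_1+\dots+b_d$. The $b_i$ are linearly independent and have length at most $2d/\tau$, so $0<|g_x|\le2d^2/\tau$. For $y\in P$, the number $u_i=\ang{b_i,x-y}=h_{a_i}(y)/h_{a_i}(x)-1$ is at least $-1$, and hence $|u_i|\le2+u_i$. Summing over $i$ gives
\begin{equation}\label{normal.eq}
  \|y-x\|_x~\le~2d+\ang{g_x,x-y}\qquad\text{for all }y\in P.
\end{equation}
Let $z_x=x+t_xg_x$, with $t_x>0$, be the point where the ray from $x$ in direction $g_x$ meets the sphere $\bd B(2)$. Since $x\in B(1)$, we have $1\le t_x|g_x|\le3$. In particular, $t_x\ge\tau/(2d^2)$.

We divide $X$ into groups. The points with $t_x\ge1$ form the first group. For each $t=\frac12,\frac14,\frac18,\dots$, partition the sphere into $O(1/t^{(d-1)/2})$ patches of diameter at most $\sqrt t$, and group the points with $t\le t_x<2t$ according to the patch containing $z_x$. Only values $t>\tau/(4d^2)$ occur. Summing a geometric series, we find $O(1/\tau^{(d-1)/2})$ groups. It remains to show that each has $O(1)$ members.

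We claim that $\|y-x\|_x\le9d$ whenever $x$ and $y$ belong to the same group. In the first group $|g_x|\le3$, so~\eqref{normal.eq} gives the bound $2d+6\le 9d$. In any other group, apply~\eqref{normal.eq} at both $x$ and $y$, and use $\ang{u,v}\le\frac14|u+v|^2$:
\begin{align*}
  t_x\|y-x\|_x+t_y\|x-y\|_y
   &~\le~2d\,(t_x+t_y)+\ang{t_xg_x-t_yg_y,\;x-y}\\
   &~\le~8d\,t+\tfrac14\,|z_x-z_y|^2~\le~9d\,t.
\end{align*}
As $t_x\ge t$, the claim follows.

By the claim and~\eqref{frame.eq}, $h_a(y)/h_a(x)\le L$ for all $a$, where $L=1+9d\kappa$. The same holds with $x$ and $y$ exchanged, so each group has $\rho$-diameter at most $\ln L$. Now fix a member $x$ of a group. In the norm $\|\cdot\|_x$, all the members lie within $9d$ of $x$, and by Lemma~\ref{local.lem} they are at least $c/(\kappa L)$ apart. In the coordinates $\ang{b_i,\cdot}$, they are points of constant separation in a cube of constant side. There are therefore $O(1)$ of them.
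\end{proof}

By Lemma~\ref{separated.lem} and Theorem~\ref{size.thm}, the process of Section~\ref{build.sec} halts with $N=O(1/\eps^{(d-1)/2})$ sites, regardless of $m$.

\section{Approximate Polytope Membership (APM)}\label{apm.sec}

The data structure records, for each site, its location, depth, and frame, together with the links and marks of its ports. It also keeps the affine map of (T1), which is applied to each query point. The polytope $P$ is discarded.

A \emph{finger} is a pair $(p,x)$, where $x$ is a site and $p\in C(x)$. The \emph{root finger} is $(0,0)$. A \emph{walk} from $(p,x)$ toward a query point $q$ repeats the following, in constant time per iteration.
\begin{enumerate}
\item If $q\in C(x)$, the walk \emph{succeeds}. It answers ``yes'' if $\delta(x)\ge4\eta$ and ``no'' otherwise, and it returns the finger $(q,x)$.
\item Otherwise, let $p'$ be the last point of the segment $pq$ that lies in $C(x)$, called the \emph{exit point}. Choose a port $w$ of $x$ with $\|p'-w\|_x\le r$. If $w$ is closed, the walk \emph{fails}. If $w$ is linked to the site $y$, the walk continues from $(p',y)$.
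\end{enumerate}
An ordinary query walks from the root finger. If this walk fails, the query answers ``no'' and returns the root finger. A finger search walks from the finger returned by the previous query, and it falls back on an ordinary query if that walk fails.

We first examine one iteration. The next lemma shows that $(p',y)$ is indeed a finger, and that the walk must travel a constant distance before it can leave the new cell.

\begin{lemma}\label{step.lem}
In Step~2, if $w$ is closed then $p'\notin K$. If $w$ is linked to $y$, then $p'\in C(y)$, and $\rho(p',z)\ge s/4$ for all $z\in\bd C(y)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{local.lem} with $L=2$ throughout. Applied at $x$, it gives $\rho(p',w)\le2\kappa r=s/8<\ln2$. If $w$ is closed, it follows that $\delta(p')\le2\delta(w)<\eta$, so $p'\notin K$ by Lemma~\ref{precond.lem}.

If $w$ is linked to $y$, then $\|w-y\|_y\le r$. Thus $w\in C(y)$ and $\rho(w,y)\le s/8$. By the triangle inequality $\rho(p',y)\le s/4<\ln 2$, so $\|p'-y\|_y\le s/2$ and $p'\in C(y)$. Any $z\in\bd C(y)$ has $\|z-y\|_y=s$, and hence $\rho(y,z)\ge s/2$. Therefore $\rho(p',z)\ge s/2-s/4=s/4$.
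\end{proof}

Adding up these distances bounds both kinds of search at once.

\begin{lemma}[Finger Search]\label{walk.lem}
A walk from any finger $(p,x)$ toward any $q\in\RE^d$ takes time $O(\log1/\eps)$. If $p,q\in K$, it succeeds and takes time $O(1+d_K(p,q))$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_k$ be the first $k$ exit points. They occur in this order along the segment $pq$. By Lemmas~\ref{step.lem} and~\ref{metric.lem} and the additivity of $d_P$ along segments,
\[
  (k-1)\,\frac s4~\le~\sum_{i=1}^{k-1}\rho(p_i,p_{i+1})~\le~2\sum_{i=1}^{k-1}d_P(p_i,p_{i+1})~=~2\,d_P(p_1,p_k).
\]
Each exit point lies in the cell of a site. By~\eqref{depth.eq} and Lemma~\ref{precond.lem}, its slacks lie between $\eta/4$ and $1+2d$. Hence $d_P(p_1,p_k)\le\rho(p_1,p_k)=O(\log1/\eps)$, which proves the first assertion.

If $p,q\in K$, then every exit point lies in $K$ by convexity, and Lemma~\ref{step.lem} excludes failure. Since $K\subseteq P$, we also have $d_P(p_1,p_k)\le d_P(p,q)\le d_K(p,q)$.
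\end{proof}

\begin{lemma}\label{correct.lem}
Every query is answered correctly in time $O(\log1/\eps)$. A finger search for $q\in K$ that follows a query $p\in K$ takes time $O(1+d_K(p,q))$.
\end{lemma}

\begin{proof}
Suppose that a walk succeeds at the site $x$, and apply~\eqref{depth.eq}. If it answers ``yes,'' then $\delta(q)\ge2\eta$, so $q\in(1-2\eta)P\subseteq K$. If it answers ``no,'' then $\delta(q)<6\eta=\eps$, so $q$ lies outside $(1-\eps)P$ and hence outside $(1-\eps)K$. If a walk from the root fails, then $q\notin K$ by Lemma~\ref{walk.lem}, because $0\in K$. Thus all answers are correct.

A query makes at most two walks, which gives the first time bound. A query $p\in K$ always ends with a successful walk, so it returns a finger of the form $(p,x)$. Lemma~\ref{walk.lem} then gives the second bound.
\end{proof}

It remains to account for space and preprocessing. A brute-force implementation of Section~\ref{build.sec} is fast enough.

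\begin{lemma}\label{cost.lem}
The data structure has size $O(1/\eps^{(d-1)/2})$. If $K$ is an intersection of $n$ halfspaces, it can be built in time $O(n+1/\eps^{d-1})$.
\end{lemma}

\begin{proof}
Each of the $N=O(1/\eps^{(d-1)/2})$ sites occupies constant space. Lemma~\ref{precond.lem} supplies $P$ within the stated time, with $m=O(1/\eps^{(d-1)/2})$. There are $O(N)$ ports. For each, we spend $O(m)$ time on its depth, $O(N)$ time scanning the sites, and possibly $O(m)$ time on a new frame. The total is $O(N(N+m))=O(1/\eps^{d-1})$.
\end{proof}

Lemmas~\ref{correct.lem} and~\ref{cost.lem} together establish Theorem~\ref{main.thm}.

\section{Concluding Remarks}\label{conc.sec}

One choice of $d$ halfspaces at a point has supplied its cell, its pointers, and the direction used to count it. The counting argument also explains the exponent in the volume entropy bound. By Lemma~\ref{metric.lem}, points within $d_P$-distance $R$ of the origin have depth at least $e^{-2R}$. Theorem~\ref{size.thm} therefore shows that this ball holds only $O(e^{(d-1)R})$ points of constant separation, with a constant that does not depend on the number of facets.

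We have made no attempt to control the dependence on $d$. It would be interesting to know how far it can be reduced by better frames, and whether the scans in the construction can be avoided by equally simple means.

\appendix
\section{Deferred Proofs}\label{deferred.sec}

We verify the two routine lemmas of Section~\ref{prelim.sec}.

\begin{proof}[Proof of Lemma~\ref{metric.lem}]
Let $x\ne y$, and let $x',x,y,y'$ lie in this order on a chord $x'y'$ of $P$. Then $y=\lambda x+(1-\lambda)y'$, where $\lambda=|yy'|/|xy'|$. Each $h_a$ is affine and nonnegative at $y'$, so $h_a(y)\ge\lambda h_a(x)$, with equality for a constraint that is tight at $y'$. This and the symmetric argument give
\[
  \max_{a\in A}\ln\frac{h_a(x)}{h_a(y)}~=~\ln\frac{|xy'|}{|yy'|},
  \qquad
  \max_{a\in A}\ln\frac{h_a(y)}{h_a(x)}~=~\ln\frac{|x'y|}{|x'x|}.
\]
These two numbers are positive. Their average is $d_P(x,y)$, and their maximum is $\rho(x,y)$.
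\end{proof}

\begin{proof}[Proof of Lemma~\ref{precond.lem}]
Let $\sigma=\eta/(2d)$, and take a polytope $Q$ with $K\subseteq Q\subseteq K+B(\sigma)$. For a general body, take a grid of cubes of diameter $\sigma$, and let $Q$ be the convex hull of those that meet $K$. For an intersection of $n$ halfspaces, (T2) provides $Q$ with the stated size and running time.

Canonical form gives $B(\sigma)\subseteq\eta K$, and so $Q\subseteq(1+\eta)K$. Set $P=Q/(1-\eta)$. Then $K\subseteq(1-\eta)P$, and $(1-2\eta)P\subseteq K$ because $(1-2\eta)(1+\eta)\le1-\eta$. Since $1-2\eta\ge1/2$, we get $P\subseteq2K\subseteq B(1)$. Finally, $P$ contains $B(1/(2d))$, so each of its defining halfspaces can be written as $\ang{a,y}\le1$ with $|a|\le2d$.
\end{proof}

\end{document}
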